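\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newcommand{\Fw}{\mathrm{F}_{\omega}}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\fl}{\mathtt{l}}
\newcommand{\fr}{\mathtt{r}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\OO}{\mathsf{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\red}{\twoheadrightarrow}

\title{Genericity Separates Recursive Types from Polymorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Polymorphism and positive recursive types are two ways of extending simple
types without losing strong normalization. Urzyczyn asked whether some pure
$\lambda$-term is typable with positive recursive types, but not in the
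higher-order polymorphic calculus $\Fw$. This is Problem 5 of the TLCA list of
open problems.

We show that the answer is yes. In fact \emph{every} genuinely recursive system
of type equations types a strongly normalizing term which has no type in $\Fw$,
or even in Girard's inconsistent System U. The proof has two ingredients:
\begin{itemize}
\item The decomposition, resembling one due to Abramsky and Jagadeesan, of a position in an
instantiated type into a generic part and an instance part. The producer and
the consumer of a term cannot both have access to the same instance part.
\item A term whose producer and consumer make the same unsatisfiable demands
on the type between them.
\end{itemize}
A companion argument shows that System F has no recursors satisfying their
equations up to $\beta$-conversion, as conjectured by Sp{\l}awski and Urzyczyn.
\end{abstract}

\section{Introduction}

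Our starting point is a well-known maxim of John Reynolds \cite{Rey83}:
\begin{quotation}
Type structure is a syntactic discipline for enforcing levels of abstraction.
\end{quotation}
It is usually invoked to show that well-typed programs behave well. We shall
use it to show that some well-behaved programs cannot be typed.

Consider the recursive type $X = Y \to X$ of functions which accept any number
of arguments. The three terms
\[ \lambda x.\, x, \qquad \lambda x.\, \lambda y.\, x, \qquad
   \lambda x.\, x\, z \quad (z : Y) \]
all have the type $X \to X$, so a program may use them interchangeably. The
equation is \emph{positive}, and therefore every such program terminates
\cite{Men91}. Since only finitely many unfoldings of $X$ can matter to it, one
might hope to replace $X$ by finite types, using polymorphism to share code
between the different unfoldings.

For System F this hope was refuted by Urzyczyn \cite{Urz96}: the term
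$\mathbf{2}\,\mathbf{2}\,\mathbf{K}$, with $\mathbf{2}$ a Church numeral, is
typable using $X = Y \to X$, but not in F. It does have a type in $\Fw$, where
one can quantify over the \emph{change} which a function makes to the type of
its argument. There are strongly normalizing terms with no type in $\Fw$
\cite{Urz97}, but Urzyczyn's example relies on self-application, which simple
types with positive recursion do not allow. This left the following question
\cite{TLCA}, which as far as we know has remained unanswered:
\begin{quotation}
Problem 5. Are there terms untypable in $\Fw$ but typable with help of positive
recursive types?
\end{quotation}
We show that there are. One of them is
\begin{equation}\label{example}
\bigl(\lambda t.\; w\; (t\, (\lambda x.\, x))\; (t\, (\lambda x.\, x\, z))\bigr)
\;\; \bigl(\lambda g.\; g\, (g\, (\lambda y.\; g\, a))\bigr) .
\end{equation}
It is typed by taking $a : X$, $z : Y$, $w : X \to X \to X$ and $g : X \to X$.

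The idea of the proof has a parallel in the analysis of genericity by Abramsky and
Jagadeesan \cite{AJ05}. They split a move in a type $A[T]$ into an occurrence
of a variable in $A$, followed by a move in the instance $T$. A generic program
acts on the first part, and can only copy the second. Now let $A$ be the type
at which one half of a program is passed to the other. Each variable occurrence
in $A$ can be instantiated by at most one of the halves, and the other must
treat it generically. So if \emph{both} halves need a path in $A$ to be long,
it must be long in $A$ itself. The two halves of (\ref{example}) both need one
path to be longer than a second, and the second to be at least as long as the
first. The kinds of the variables play no part in this argument.

We obtain the following further results.
\begin{itemize}
\item \emph{No recursive type can be eliminated.} The terms typable with a
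system of type equations are all typable in $\Fw$ if and only if the equations
involve no recursion (Theorem~\ref{dichotomy}). The same holds for System U,
although that system types non-normalizing terms.

\item \emph{Recursors cannot be encoded in System F.} Inductive types can be
encoded in F together with their iterators. Sp{\l}awski and Urzyczyn
\cite{SU99} conjectured that their recursors cannot be implemented by
$\beta$-reduction. We prove this, even for $\beta$-conversion, and already for
the natural numbers (Corollary~\ref{norec}).
\end{itemize}

\section{Background}

\subsection{Type Assignment in $\Fw$}
Kinds are built from $\ast$ by $\to$. Constructors form a simply typed
$\lambda$-calculus over these kinds, with formers $A \to B$ and $\forall X.\,A$
at kind $\ast$, where $X$ may have any kind. \emph{Types} are the constructors
of kind $\ast$. We keep them in normal form, so that substitution $A[C/X]$
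includes normalization. Each type therefore has exactly one of the forms
\[ A \to B, \qquad \forall X.\, A, \qquad X\, C_1 \cdots C_k \quad (k \geq 0). \]
A type of the last form is an \emph{atom}, with \emph{head} $X$. Types are
assigned to pure $\lambda$-terms by these rules:
\[ \frac{x : A \in \Gamma}{\Gamma \vdash x : A} \qquad
\frac{\Gamma, x : A \vdash M : B}{\Gamma \vdash \lambda x.\, M : A \to B} \qquad
\frac{\Gamma \vdash M : A \to B \quad \Gamma \vdash N : A}{\Gamma \vdash MN : B} \]
\[ \frac{\Gamma \vdash M : A}{\Gamma \vdash M : \forall X.\, A}\;(X \notin \FV(\Gamma))
\qquad \frac{\Gamma \vdash M : \forall X.\, A}{\Gamma \vdash M : A[C/X]} \]
A term is \emph{typable} if it has some type in some context. System F is the
fragment whose only kind is $\ast$.

Let $\preceq_{\Gamma}$ be the preorder on types generated by the last two
rules. That is, $A \preceq_{\Gamma} \forall X.\,A$ for $X \notin \FV(\Gamma)$,
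and $\forall X.\,A \preceq_{\Gamma} A[C/X]$. The next lemma is standard
(\textit{cf.} \cite{Bar92}).

\begin{lemma}[Generation Lemma]\hfill
\begin{enumerate}
\item If $\Gamma \vdash x : B$, then $\Gamma(x) \preceq_{\Gamma} B$.
\item If $\Gamma \vdash MN : B$, then $\Gamma \vdash M : A \to B_0$ and
$\Gamma \vdash N : A$ for some $A$ and some $B_0 \preceq_{\Gamma} B$.
\item If $\Gamma \vdash \lambda x.\,M : C$, then
$C = \forall \vec{X}.\,(A \to B)$, where $\vec{X}$ is not free in $\Gamma$ and
$\Gamma, x : A \vdash M : B$.
\end{enumerate}
\end{lemma}
\begin{proof}
A derivation ends with the rule for the outermost term former, followed by
quantifier rules. This gives (1) and (2). The conclusion of (3) holds after the
abstraction rule and is preserved by generalization. It is preserved by
instantiation because derivations are closed under substitution for type
variables.
\end{proof}

\subsection{Words and Branches}
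We use $p, q, m$ for finite words over $\{\fl, \fr\}$, and $|p|$ for length. A
word names a position in a type: $\fl$ selects the domain of an arrow, and
$\fr$ its codomain. A word is \emph{positive} if it contains an even number of
$\fl$'s. A \emph{branch} $\pi$ is an infinite word, and $p^{\omega}$ is the
branch $ppp\cdots$.

\subsection{Recursive Types}
A \emph{system of equations} $\EE$ is a finite set of equations $X_i = A_i$,
where the $X_i$ are distinct variables and the $A_i$ are simple types other
than variables. It generates a congruence $\equiv$ on simple types. We write
$\lambda\EE$ for simple type assignment with types taken modulo $\equiv$. We
call $\EE$ \emph{recursive} if the relation ``$X_j$ occurs in $A_i$'' has a
cycle.

A single equation $X = A$ is \emph{positive} if $X$ occurs in $A$ only at
positive positions. It describes the positive recursive type $\mu X.\,A$. By
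Mendler's theorem \cite{Men91}, every term typable with such an equation is
strongly normalizing.

\section{Occurrences and Genericity}

\subsection{Occurrences and their Owners}
Given a type $A$ of $\Fw$ and a branch $\pi$, walk down from the root of $A$.
Pass through quantifiers, and at each arrow turn as the next letter of $\pi$
directs. The walk ends at an atom. The prefix $m$ of $\pi$ which has been used
is the \emph{occurrence} of $A$ on $\pi$. The head of the atom is the
\emph{head} of $A$ on $\pi$. We put
\[ |A|_{\pi} \;=\; |m| . \]

Think of Player as producing a term of type $A$, and of Opponent as using it.
If the head is bound in $A$, then its quantifier was met after some prefix of
$m$. The occurrence \emph{belongs to Opponent} if that prefix is positive, and
\emph{to Player} otherwise. If the head is free, the occurrence belongs to
neither.

The following resembles the decomposition of moves in \cite{AJ05}.

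\begin{proposition}\label{subst}
Let $m$ be the occurrence of $A$ on $\pi$.
\begin{enumerate}
\item If its head is the free variable $X$, then the occurrence of $A[C/X]$ on
$\pi$ has the form $mm'$, with \emph{generic part} $m$ and \emph{instance part}
$m'$.
\item Otherwise $A[C/X]$ has the same occurrence, head and owner on $\pi$ as
$A$.
\end{enumerate}
\end{proposition}
\begin{proof}
Substitution avoids capture and commutes with $\to$ and $\forall$, so the walk
is unchanged until it reaches the atom. An atom whose head is not $X$ remains
an atom with the same head.
\end{proof}

\subsection{Reach}
The owner of an occurrence may be able to extend it by choosing an instance,
while the other party must stop there. Accordingly we define the \emph{reach}
of each party:
\[ \PP_{\pi}(A) = \begin{cases} \infty & \text{if the occurrence belongs to Player,}\\
|A|_{\pi} & \text{otherwise;} \end{cases} \]
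\[ \OO_{\pi}(A) = \begin{cases} \infty & \text{if the occurrence belongs to Opponent,}\\
|A|_{\pi} & \text{otherwise.} \end{cases} \]
An occurrence has at most one owner, so
\begin{equation}\label{min}
|A|_{\pi} \;=\; \min\bigl(\PP_{\pi}(A),\, \OO_{\pi}(A)\bigr) \;<\; \infty .
\end{equation}

A variable which is not free in the context can be generalized, and then falls
to Opponent. So we put $\OO^{\Gamma}_{\pi}(A) = \infty$ if the head is free in
$A$ but not in $\Gamma$, and $\OO^{\Gamma}_{\pi}(A) = \OO_{\pi}(A)$ otherwise.
Thus $\OO^{\Gamma}_{\pi}(A) \geq \OO_{\pi}(A)$, with equality if $A$ is one of
the types in $\Gamma$.

Outermost quantifiers affect neither $|A|_{\pi}$ nor $\PP_{\pi}(A)$, and a left
turn exchanges the owners. Hence, for $C = \forall \vec{X}.\,(A \to B)$,
\begin{equation}\label{arrowP}
\begin{array}{rclcrcl}
|C|_{\fl\pi} &=& 1 + |A|_{\pi}, &\quad& |C|_{\fr\pi} &=& 1 + |B|_{\pi},\\[2pt]
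\PP_{\fl\pi}(C) &=& 1 + \OO_{\pi}(A), && \PP_{\fr\pi}(C) &=& 1 + \PP_{\pi}(B).
\end{array}
\end{equation}
Similarly,
\begin{equation}\label{arrowO}
\OO^{\Gamma}_{\fl\pi}(A \to B) \;\geq\; 1 + \PP_{\pi}(A), \qquad
\OO^{\Gamma}_{\fr\pi}(A \to B) \;=\; 1 + \OO^{\Gamma}_{\pi}(B).
\end{equation}

\begin{lemma}[Reach Lemma]
If $A \preceq_{\Gamma} B$, then for every branch $\pi$:
\[ |A|_{\pi} \leq |B|_{\pi}, \qquad \PP_{\pi}(A) \leq \PP_{\pi}(B), \qquad
\OO^{\Gamma}_{\pi}(A) \geq \OO^{\Gamma}_{\pi}(B). \]
\end{lemma}
\begin{proof}
It suffices to treat one step. Passing from $D$ to $\forall X.\,D$, where
$X \notin \FV(\Gamma)$, changes none of the three quantities. (If the head is
$X$, the third is $\infty$ on both sides.)

Now consider passing from $\forall X.\,D$ to $D[C/X]$. If the head of $D$ on
$\pi$ is not $X$, then nothing changes, by Proposition~\ref{subst}(2). If it is
$X$, then the occurrence of $\forall X.\,D$ belongs to Opponent. Hence
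$\OO^{\Gamma}_{\pi}(\forall X.\,D) = \infty$, and Proposition~\ref{subst}(1)
gives
\[ \PP_{\pi}(\forall X.\,D) = |\forall X.\,D|_{\pi} \leq |D[C/X]|_{\pi}
\leq \PP_{\pi}(D[C/X]). \qedhere \]
\end{proof}

The next lemma says that a term which uses a variable stays within Opponent's
reach in the type of that variable.

\begin{lemma}[Application Lemma]
Let $x : C \in \Gamma$ and $j \geq 0$.
\begin{enumerate}
\item If $\Gamma \vdash x N_1 \cdots N_j : B$, then for all $\pi$:
\[ |C|_{\fr^j\pi} \;\leq\; j + |B|_{\pi} \;\leq\; j + \OO^{\Gamma}_{\pi}(B)
\;\leq\; \OO_{\fr^j\pi}(C). \]
\item If $x N_1 \cdots N_j N$ is typable in $\Gamma$, then there is a type $A$
such that $\Gamma \vdash N : A$ and, for all $\pi$:
\[ |C|_{\fr^j\fl\pi} \;\leq\; j + 1 + |A|_{\pi} \;\leq\; j + 1 + \PP_{\pi}(A)
\;\leq\; \OO_{\fr^j\fl\pi}(C). \]
\end{enumerate}
\end{lemma}
\begin{proof}
The middle inequalities hold by definition. We prove (1) by induction on $j$.
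For $j = 0$ we have $C \preceq_{\Gamma} B$ and
$\OO^{\Gamma}_{\pi}(C) = \OO_{\pi}(C)$, so the Reach Lemma applies. For
$j > 0$, Generation gives $\Gamma \vdash x N_1 \cdots N_{j-1} : A \to B_0$ with
$B_0 \preceq_{\Gamma} B$. The induction hypothesis at the branch $\fr\pi$,
together with (\ref{arrowP}) and (\ref{arrowO}), gives the inequalities for
$B_0$. The Reach Lemma transfers them to $B$.

For (2), Generation gives $\Gamma \vdash x N_1 \cdots N_j : A \to B_0$ and
$\Gamma \vdash N : A$. Apply (1) at the branch $\fl\pi$, and then
(\ref{arrowP}) and (\ref{arrowO}).
\end{proof}

\section{Untypable Terms}

\subsection{Wrapping and Unwrapping}
Each positive word factors uniquely into blocks of the forms $\fr$ and
$\fl\,\fr^j\,\fl$ with $j \geq 0$. For positive $p$ we define a term $W_p(M)$,
which places $M$ at position $p$:
\[ W_{\varepsilon}(M) = M, \qquad W_{\fr q}(M) = \lambda y.\, W_q(M), \]
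\[ W_{\fl\fr^j\fl q}(M) = \lambda k.\; h\,\bigl(k\, z_1 \cdots z_j\, W_q(M)\bigr). \]
Here $y$ and $k$ are not free in $W_q(M)$. The variables $h, z_1, \ldots, z_j$
are \emph{parameters}: free variables, chosen afresh at each use of a
definition.

\begin{lemma}[Wrapping Lemma]
If $\Gamma \vdash W_p(M) : A$, then $\Gamma' \vdash M : B$ for some
$\Gamma' \supseteq \Gamma$ and some $B$ such that, for all $\pi$,
\[ \PP_{p\pi}(A) \;\geq\; |p| + |B|_{\pi} . \]
\end{lemma}
\begin{proof}
By induction on the number of blocks. If there are none, take $B = A$.

If $p = \fr q$, then $A = \forall \vec{X}.\,(D \to A')$ with
$\Gamma, y : D \vdash W_q(M) : A'$. By (\ref{arrowP}),
$\PP_{p\pi}(A) = 1 + \PP_{q\pi}(A')$.

If $p = \fl\fr^j\fl q$, then $A = \forall \vec{X}.\,(K \to H)$, and
$k\, z_1 \cdots z_j\, W_q(M)$ is typable in $\Gamma, k : K$. By (\ref{arrowP})
and Application (2), $W_q(M)$ has a type $A'$ in that context with
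\[ \PP_{p\pi}(A) \;=\; 1 + \OO_{\fr^j\fl q\pi}(K) \;\geq\; j + 2 + \PP_{q\pi}(A'). \]
In both cases the induction hypothesis for $q$ completes the proof.
\end{proof}

Call a word a \emph{period} if it is non-empty and positive, and either
consists entirely of $\fr$'s or begins with $\fl$. For a period $p$ we define
\[ U_p \;=\; \begin{cases}
\lambda x.\; x\, z_1 \cdots z_n & \text{if } p = \fr^n,\\
\lambda x.\,\lambda y.\; x\, W_{q\fl}(y) & \text{if } p = \fl q .
\end{cases} \]
In the second case $q\fl$ is positive, so $W_{q\fl}$ is defined.

\begin{lemma}[Unwrapping Lemma]
Let $p$ be a period, $n = |p|$ and $\pi = p^{\omega}$. If
$\Gamma \vdash U_p : G$, then
\[ \PP_{\fl\pi}(G) \;\geq\; n + |G|_{\fr\pi} . \]
\end{lemma}
\begin{proof}
By Generation, $G = \forall \vec{X}.\,(L \to R)$, and the body of $U_p$ has
type $R$ in $\Gamma, x : L$. By (\ref{arrowP}), we must show that
$\OO_{\pi}(L) \geq n + |R|_{\pi}$. If $p = \fr^n$, this is Application (1),
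since $\fr^n\pi = \pi$.

If $p = \fl q$, then $\pi = \fl\pi'$ with $\pi' = (q\fl)^{\omega}$. Now
$R = \forall \vec{Y}.\,(D \to H)$, and $x\,W_{q\fl}(y)$ is typable in
$\Gamma, x : L, y : D$. By Application (2), $W_{q\fl}(y)$ has a type $A$ with
$\OO_{\pi}(L) \geq 1 + \PP_{\pi'}(A)$. Since $q\fl\pi' = \pi'$, the Wrapping
Lemma gives a type $B$ of $y$ with $\PP_{\pi'}(A) \geq n + |B|_{\pi'}$. By
Application (1), $|B|_{\pi'} \geq |D|_{\pi'}$. Hence
\[ \OO_{\pi}(L) \;\geq\; n + 1 + |D|_{\pi'} \;=\; n + |R|_{\pi}. \qedhere \]
\end{proof}

\subsection{The Separation Theorem}
Let $I = \lambda x.\,x$. For a period $p$, with further parameters $a$ and $w$,
we put
\[ N_p \;=\; \lambda g.\; g\,\bigl(g\; W_p(g\,a)\bigr), \qquad
M_p \;=\; \bigl(\lambda t.\; w\,(t\,I)\,(t\,U_p)\bigr)\, N_p . \]
The term (\ref{example}) is $M_{\fr}$.

\begin{theorem}\label{untypable}
For every period $p$, the term $M_p$ is untypable in $\Fw$.
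\end{theorem}
\begin{proof}
Let $n = |p|$ and $\pi = p^{\omega}$, and suppose that $M_p$ is typable in
$\Gamma$. By Generation there is a type $T$ such that $\Gamma \vdash N_p : T$,
and both $t\,I$ and $t\,U_p$ are typable in $\Gamma, t : T$. Put
\[ d = |T|_{\fl\fl\pi}, \qquad e = |T|_{\fl\fr\pi} . \]

\emph{Player's side.} We have $T = \forall \vec{X}.\,(G \to H)$, and the body
of $N_p$ is typable in $\Gamma, g : G$. By (\ref{arrowP}),
$d = 1 + |G|_{\fl\pi}$ and $e = 1 + |G|_{\fr\pi}$.

Apply Application (2) to the subterm $g\,W_p(g\,a)$. It gives a type $A$ of
$W_p(g\,a)$ with $\OO_{\fl\pi}(G) \geq 1 + \PP_{\pi}(A)$. Since $p\pi = \pi$,
the Wrapping Lemma gives a type $B$ of $g\,a$ with
$\PP_{\pi}(A) \geq n + |B|_{\pi}$. By Application (1),
$1 + |B|_{\pi} \geq |G|_{\fr\pi}$. Therefore
\begin{equation}\label{P1}
\PP_{\fl\fl\pi}(T) \;=\; 1 + \OO_{\fl\pi}(G) \;\geq\; 1 + n + |G|_{\fr\pi} \;=\; n + e .
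\end{equation}

Next apply Application (2) to the whole body of $N_p$. It gives a type $A'$ of
$g\,W_p(g\,a)$ with $|G|_{\fl\pi} \leq 1 + |A'|_{\pi}$. By Application (1),
$1 + |A'|_{\pi} \leq \OO_{\fr\pi}(G)$. Therefore
\begin{equation}\label{P2}
\PP_{\fl\fr\pi}(T) \;=\; 1 + \OO_{\fr\pi}(G) \;\geq\; 1 + |G|_{\fl\pi} \;=\; d .
\end{equation}

\emph{Opponent's side.} Apply Application (2) to $t\,U_p$ and to $t\,I$. We
obtain types $G_1$ of $U_p$ and $G_2$ of $I$ such that, for all branches
$\rho$,
\[ |T|_{\fl\rho} \leq 1 + |G_i|_{\rho}, \qquad
1 + \PP_{\rho}(G_i) \leq \OO_{\fl\rho}(T) \qquad (i = 1, 2). \]
By the Unwrapping Lemma,
\begin{equation}\label{O1}
\OO_{\fl\fl\pi}(T) \;\geq\; 1 + \PP_{\fl\pi}(G_1) \;\geq\; 1 + n + |G_1|_{\fr\pi}
\;\geq\; n + e .
\end{equation}
By Generation, $G_2 = \forall \vec{Y}.\,(L \to R)$, where $R$ is a type of $x$
in a context containing $x : L$. Thus
$\PP_{\pi}(R) \geq |R|_{\pi} \geq |L|_{\pi}$, and so
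\begin{equation}\label{O2}
\OO_{\fl\fr\pi}(T) \;\geq\; 1 + \PP_{\fr\pi}(G_2) \;\geq\; 1 + |G_2|_{\fl\pi} \;\geq\; d .
\end{equation}

Finally we use (\ref{min}). From (\ref{P1}) and (\ref{O1}) we get
$d \geq n + e$. From (\ref{P2}) and (\ref{O2}) we get $e \geq d$. Since $d$ and
$e$ are finite and $n \geq 1$, this is a contradiction.
\end{proof}

We now type these terms with recursive types. Fix $\EE$, and write
$A \rhd_p B$ if $A$ is congruent to a type which has $B$ at position $p$. Since
$\equiv$ is a congruence,
\begin{equation}\label{compose}
A \rhd_{pq} C \;\;\Longleftrightarrow\;\; \exists B.\; A \rhd_p B \rhd_q C .
\end{equation}

\begin{proposition}\label{typable}
If $p$ is a period and $A \rhd_p A$, then $M_p$ is typable in $\lambda\EE$.
\end{proposition}
\begin{proof}
First, if $q$ is positive, $C \rhd_q B$ and $M : B$, then $W_q(M) : C$ for
suitable types of the parameters. This follows by induction on blocks, using
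(\ref{compose}). For a block $\fr$ we have $C \equiv D \to C'$, and take
$y : D$. For a block $\fl\fr^j\fl$ we have
\[ C \;\equiv\; (Z_1 \to \cdots \to Z_j \to C' \to H) \to H' , \]
and take $z_i : Z_i$ and $h : H \to H'$.

Next, $U_p : A \to A$. If $p = \fr^n$, this holds because
$A \equiv Z_1 \to \cdots \to Z_n \to A$. If $p = \fl q$, then
$A \equiv D \to H$ with $D \rhd_q A$. Hence $D \rhd_{q\fl} D$, and so
$W_{q\fl}(y) : D$ when $y : D$.

Taking $a : A$ and $g : A \to A$ gives $N_p : (A \to A) \to A$. Taking
$w : A \to A \to A$ gives $M_p : A$.
\end{proof}

\begin{corollary}\label{answer}
Each $M_p$ is typable using simple types and a single positive recursive type,
but is not typable in $\Fw$. For $M_{\fr}$, the type $\mu X.\, Y \to X$
suffices.
\end{corollary}
\begin{proof}
Use an equation $X = A$ in which $X$ occurs in $A$ exactly once, at position
$p$. It is positive, and $X \rhd_p X$.
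\end{proof}

This answers Problem 5. Closed examples are obtained by abstracting the
parameters. We can also say exactly when recursive types add nothing to $\Fw$.

\begin{theorem}\label{dichotomy}
If $\EE$ is recursive, then some strongly normalizing term is typable in
$\lambda\EE$ but not in $\Fw$. If $\EE$ is not recursive, then every term
typable in $\lambda\EE$ is simply typable.
\end{theorem}
\begin{proof}
A cycle gives $A \rhd_p A$ for some $A$ and some non-empty $p$. Replacing $p$
by $pp$, we may assume that $p$ is positive. If $p$ is not a period, then
$p = \fr^i\fl q$. By (\ref{compose}) there is a type $B$ with
$B \rhd_{\fl q\fr^i} B$, and $\fl q\fr^i$ is a period. Now apply
Proposition~\ref{typable} and Theorem~\ref{untypable}. The resulting term is
strongly normalizing by Corollary~\ref{answer} and Mendler's theorem.

If there is no cycle, then repeatedly replacing each $X_i$ by $A_i$ terminates.
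The resulting substitution makes congruent types equal, so it turns a typing in
$\lambda\EE$ into a simple typing.
\end{proof}

\paragraph{Non-examples}
Small changes to (\ref{example}) restore typability. Give $a$ and $w$ the type
$\forall X.\,X$, and $z$ the type $Y$.
\begin{itemize}
\item If we delete the second use of $t$, we can take $g : \forall X.\, X \to X$.
\item If we delete the first, we can take $g : \forall X.\,(Y \to X) \to X$.
\item If we keep both but delete $\lambda y$, we can take
\[ g : \forall X.\,\forall X'.\; \Phi\, X\, (Y \to X') \to \Phi\, X\, X' \]
and quantify over $\Phi : \ast \to \ast \to \ast$ in the type of $t$. The two
uses of $t$ instantiate $\Phi$ by the two projections.
\end{itemize}

\subsection{Polymorphic Kinds}
Girard's System U \cite{Gir72,Bar92} extends $\Fw$ with polymorphic kinds and
with quantification over kinds in types. We regard it as a type assignment
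system by adding generalization and instantiation rules for kind variables.

\begin{proposition}
Theorems~\ref{untypable} and~\ref{dichotomy} hold with System U in place of
$\Fw$.
\end{proposition}
\begin{proof}
The constructors of U form a copy of System F with constants, so they have
normal forms. A normal type is again an arrow, a quantified type, or an atom
headed by a constructor variable. A kind quantifier never binds a head, and
substitution of kinds changes no occurrence, head or owner. Thus the Generation
Lemma, Proposition~\ref{subst} and the Reach Lemma keep their proofs. The rest
of the argument used only these and (\ref{min})--(\ref{arrowO}).
\end{proof}

\section{Recursors}

So far we have asked for a type for the original term. One might instead insert
explicit conversions, and try to \emph{encode} a recursive type. In this
section, which concerns System F only, we show that no encoding supports a
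recursor.

The idea is to place a generic copy-cat on the interface between two terms. It
$\eta$-expands the generic part of whatever crosses the interface, and passes
the instance part along untouched. We then measure how much expansion a value
undergoes.

\subsection{Copy-Cat Terms}
A \emph{shape} is a finite binary tree,
$\sigma ::= \bullet \mid (\sigma, \sigma)$, where $\bullet$ has height $0$.
Regarding shapes as sets of positions gives an order $\subseteq$ and a union
$\cup$. The shape of a type is defined by
\[ \sh(X) = \bullet, \qquad \sh(A \to B) = (\sh(A), \sh(B)), \qquad
\sh(\forall X.\,A) = \sh(A). \]
The copy-cat of shape $\sigma$ is given, with $b$ fresh, by
\[ E_{\bullet}(M) = M, \qquad
E_{(\sigma,\tau)}(M) = \lambda b.\; E_{\tau}\bigl(M\, E_{\sigma}(b)\bigr). \]
It commutes with substitution into $M$. Writing $\red$ for many-step
$\beta$-reduction, we have
\begin{equation}\label{union}
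E_{\sigma}(E_{\tau}(M)) \;\red\; E_{\sigma \cup \tau}(M) .
\end{equation}
This is trivial if either shape is $\bullet$. Otherwise, with
$\sigma = (\sigma_1,\sigma_2)$ and $\tau = (\tau_1,\tau_2)$, the left side
reduces to
$\lambda b.\, E_{\sigma_2}(E_{\tau_2}(M\, E_{\tau_1}(E_{\sigma_1}(b))))$, and
induction applies.

Fix $k \geq 0$. Let $\sqsubseteq_k$ be the least relation on terms which
relates each variable to itself, is compatible with abstraction and
application, and satisfies
\[ M \sqsubseteq_k M' \;\Longrightarrow\; M \sqsubseteq_k E_{\sigma}(M')
\qquad \text{for $\sigma$ of height at most $k$.} \]
By induction on derivations, $M \sqsubseteq_k M'$ and $N \sqsubseteq_k N'$
imply $M[N/b] \sqsubseteq_k M'[N'/b]$.

\begin{lemma}[Bounded Copying Lemma]
If $M \sqsubseteq_k M'$ and $M \red x$ for a variable $x$, then
$M' \red E_{\tau}(x)$ for some $\tau$ of height at most $k$.
\end{lemma}
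\begin{proof}
We claim that if $M \sqsubseteq_k M'$ and $M$ reduces to $M_1$ in one step,
then $M' \red M_1'$ for some $M_1'$ with $M_1 \sqsubseteq_k M_1'$. Argue by
induction on the derivation of $M \sqsubseteq_k M'$. All cases are immediate
except that of a redex contracted at the root. There $M = (\lambda b.\,Q)\,N$
and
\[ M' \;=\; E_{\sigma_1}(\cdots E_{\sigma_j}(\lambda b.\,Q') \cdots)\; N' , \]
with $Q \sqsubseteq_k Q'$, $N \sqsubseteq_k N'$, and all the $\sigma_i$ of
height at most $k$.

We treat this case by induction on $j$, for all such $N'$. If $j = 0$, use
closure under substitution. If $\sigma_1 = \bullet$, drop it. If
$\sigma_1 = (\sigma,\tau)$, write $M' = E_{\sigma_1}(R)\,N'$. This reduces to
$E_{\tau}(R\; E_{\sigma}(N'))$. Since $N \sqsubseteq_k E_{\sigma}(N')$, the
hypothesis for $j - 1$ applies to $R\; E_{\sigma}(N')$, and the outer
$E_{\tau}$ is permitted by the definition of $\sqsubseteq_k$.

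By the claim, $M' \red M''$ with $x \sqsubseteq_k M''$. Such a term has the
form $E_{\sigma_1}(\cdots E_{\sigma_j}(x)\cdots)$, with all heights at most
$k$. Now apply (\ref{union}).
\end{proof}

\subsection{Coloured Types}
Consider the variant of System F with two arrows $\to_1$ and $\to_2$, each with
its own copy of the abstraction and application rules. Terms and type variables
are not coloured. The Generation Lemma holds with the same proof. Subject
reduction follows as usual. Indeed, if $(\lambda b.\,Q)\,N : B$, then
Generation gives $b : A \vdash Q : B_0$ and $N : A$ with
$B_0 \preceq_{\Gamma} B$, and hence $Q[N/b] : B$.

For a type $T$ of F, let $T^c$ be the result of giving every arrow the colour
$c$. For any colours $c$ and $c'$,
\begin{equation}\label{cast}
\Gamma \vdash M : T^c \;\;\Longrightarrow\;\; \Gamma \vdash E_{\sh(T)}(M) : T^{c'} .
\end{equation}
This follows by induction on $T$. At a quantifier, we instantiate by a fresh
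variable and generalize afterwards.

We need a converse: no smaller copy-cat can change the colour. Say that every
type \emph{$c$-covers} $\bullet$. A type $c$-covers $(\sigma_1,\sigma_2)$ if it
has the form $\forall \vec{X}.\,(A_1 \to_c A_2)$, where each $A_i$ $c$-covers
$\sigma_i$. This property is preserved by substitution, and hence by
$\preceq_{\Gamma}$. A term $c$-covers $\sigma$ \emph{in $\Gamma$} if all its
types, in all extensions of $\Gamma$, do so. In particular, a variable
$c$-covers whatever its declared type $c$-covers.

\begin{lemma}[Recolouring Lemma]
Suppose that $M$ $c$-covers $\sigma$ in $\Gamma$, and that
$\Gamma \vdash E_{\tau}(M) : B$, where $B$ $c'$-covers $\sigma$ and
$c' \neq c$. Then $\sigma \subseteq \tau$.
\end{lemma}
\begin{proof}
By induction on $\tau$. We may assume that $\sigma = (\sigma_1,\sigma_2)$. If
$\tau = \bullet$, then $B$ is a type of $M$. Its outermost arrow would then
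have both colours, which is impossible.

So $\tau = (\tau_1,\tau_2)$. By Generation,
$B = \forall \vec{X}.\,(B_1 \to_{c'} B_2)$ and
\[ \Gamma, b : B_1 \;\vdash\; E_{\tau_2}\bigl(M\, E_{\tau_1}(b)\bigr) : B_2 . \]
By Generation again, the application $M\,E_{\tau_1}(b)$ $c$-covers $\sigma_2$
in this context. Since $B_2$ $c'$-covers $\sigma_2$, induction gives
$\sigma_2 \subseteq \tau_2$.

This application is typed in some extension of $\Gamma, b : B_1$. There its
argument $E_{\tau_1}(b)$ has a type which $c$-covers $\sigma_1$, while $b$
$c'$-covers $\sigma_1$. Induction, with the colours exchanged, gives
$\sigma_1 \subseteq \tau_1$.
\end{proof}

\subsection{Undefinability of Recursors}

\begin{theorem}\label{rigid}
In System F, let $\Gamma, x : T \vdash S : T$ and
$\Gamma, y : T \vdash Q : T$, where $x \neq y$. If $Q[S/y] =_{\beta} x$, then
$S =_{\beta} x$.
\end{theorem}
\begin{proof}
By normalization and subject reduction for F \cite{Bar92}, we may take $S$ and
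$Q$ to be normal. By confluence, $Q[S/y] \red x$. We may also rename the
variables of $\Gamma$ in $Q$, so that $S$ and $Q$ use disjoint contexts
$\Gamma_1$ and $\Gamma_2$. The reduction to $x$ survives, since
$\beta$-reduction does not depend on the names of free variables.

Suppose that $S = \lambda b.\,S_0$. By Generation, $\sh(T) = (\sigma,\sigma')$
for some $\sigma$ and $\sigma'$. Let the height of $\sh(T)$ be $k + 1$. One
reduction step takes $E_{\sh(T)}(S)$ to
\[ S' \;=\; \lambda b.\; E_{\sigma'}\bigl(S_0[E_{\sigma}(b)/b]\bigr). \]
We have $S \sqsubseteq_k S'$, and hence $Q[S/y] \sqsubseteq_k Q[S'/y]$. By the
Bounded Copying Lemma,
\[ Q[E_{\sh(T)}(S)/y] \;\red\; Q[S'/y] \;\red\; E_{\tau}(x) \]
for some $\tau$ of height at most $k$.

Now give the whole derivation for $S$ the colour $1$, and that for $Q$ the
colour $2$. By (\ref{cast}), the term $Q[E_{\sh(T)}(S)/y]$ has type $T^2$ in
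the context $\Gamma_1^1, \Gamma_2^2, x : T^1$. By subject reduction, so does
$E_{\tau}(x)$. Since $T^c$ $c$-covers $\sh(T)$, the Recolouring Lemma gives
$\sh(T) \subseteq \tau$. This is impossible, as $\sh(T)$ has height $k + 1$.

Thus $S$ is normal and is not an abstraction. It follows that $Q[S/y]$ is
normal, and so is the variable $x$ itself. Since $x$ is not free in $Q$, we
must have $Q = y$ and $S = x$.
\end{proof}

In the following statement $f, b, u, v, x$ are fresh variables.

\begin{corollary}\label{norec}
In System F, in any context:
\begin{enumerate}
\item There are no types $B$, $T$ with terms
$\mathsf{in} : (B \to T) \to T$ and $\mathsf{out} : T \to B \to T$ such that
$\mathsf{out}\,(\mathsf{in}\, f)\, b =_{\beta} f\, b$.
\item There is no type $T$ with terms $\mathsf{0} : T$,
$\mathsf{s} : T \to T$ and $\mathsf{R} : T \to (T \to T \to T) \to T \to T$
such that
\[ \mathsf{R}\, u\, v\, \mathsf{0} =_{\beta} u, \qquad
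\mathsf{R}\, u\, v\, (\mathsf{s}\, x) =_{\beta} v\, x\, (\mathsf{R}\, u\, v\, x). \]
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Add $b : B$ to the context. Theorem~\ref{rigid}, with
$S = \mathsf{in}\,(\lambda b'.\,x)$ and $Q = \mathsf{out}\, y\, b$, gives
$S =_{\beta} x$. Hence
$\mathsf{out}\, x\, b =_{\beta} \mathsf{out}\, S\, b =_{\beta} x$. Substituting
$\mathsf{in}\, f$ for $x$ gives $f\, b =_{\beta} \mathsf{in}\, f$. The right
side does not contain $b$, so $f\, b =_{\beta} f\, b'$ for a different variable
$b'$. This contradicts confluence.

(2) Theorem~\ref{rigid}, with $S = \mathsf{s}\, x$ and
$Q = \mathsf{R}\,\mathsf{0}\,(\lambda b.\,\lambda b'.\,b)\, y$, gives
$\mathsf{s}\, x =_{\beta} x$. Hence
$\mathsf{s}\,\mathsf{0} =_{\beta} \mathsf{0}$, and the two equations yield
$u =_{\beta} v\,\mathsf{0}\,u$. This too contradicts confluence.
\end{proof}

A recursor for $T = \mu X.\, B \to X$ satisfies
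\[ \mathsf{rec}\; v\; (\mathsf{in}\, f) \;=_{\beta}\;
v\, \bigl(\lambda b.\, \langle f\, b,\; \mathsf{rec}\; v\; (f\, b) \rangle\bigr), \]
with the usual encoding of pairs. It would provide
$\mathsf{out} = \mathsf{rec}\,(\lambda h.\,\lambda b.\,\mathsf{fst}\,(h\,b))$,
contrary to (1). Part (2) excludes G\"odel's recursor for every encoding of the
natural numbers. Erasing types preserves typability and $\beta$-conversion, so
both conclusions also hold for explicitly typed System F, which is the setting
of \cite{SU99}.

\paragraph{Remark}
The results of this section have two limitations. They concern
$\beta$-conversion, and we do not settle the corresponding question for
$\beta\eta$. Also, the proof does not extend to $\Fw$, since (\ref{cast}) fails
at an atom whose arguments contain arrows.

\section{Related Work}
The splitting of moves into a generic part and an instance part, and the view
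of a generic program as a copy-cat on the latter, are due to Abramsky and
Jagadeesan \cite{AJ05}. They use these ideas to build a model of System F with
many generic types, and do not consider typability or recursors. We need only
the behaviour of occurrences under substitution. This is why the method applies
at higher kinds, and to a system which is not normalizing.

Arguments about paths in types have long been used to prove untypability in F
\cite{GR88,Urz96,Wel99}. Geuvers and Verkoelen \cite{GV09} show that $\Omega$
and the usual fixed-point combinators are untypable in System U. The closest
predecessor of Theorem~\ref{untypable} is Urzyczyn's strongly normalizing term
with no type in $\Fw$ \cite{Urz97}. The outer form of $M_p$, in which one
abstraction is applied to two incompatible arguments, is borrowed from that
example and from \cite{GR88}. We replace their self-application by the matching
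demands (\ref{P1})--(\ref{O2}), which a positive recursive type can meet.

For Church numerals, the failure of the recursion equation on open terms is
noted in \cite{GLT89}, and Parigot \cite{Par89} proves a lower bound on the
cost of the predecessor. The closest predecessor of Theorem~\ref{rigid} is the
result of Sp{\l}awski and Urzyczyn \cite{SU99} that a $\beta$-left-invertible
term cannot decrease the depth of a type. That result excludes fold and unfold
operations whose composite reduces to the identity. It does not exclude
recursors, which return the unfolded value only in $\eta$-expanded form. Two of
our tools have precedents: colouring by principals is used for syntactic proofs
of abstraction in \cite{GMZ00}, and the composition of finite
$\eta$-expansions, as in (\ref{union}), is studied in \cite{IN03}.

\end{document}
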